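\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cAp}{\mathcal{A}_{\mathrm{prin}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\wall}{\mathfrak{d}}
\newcommand{\scat}{\mathfrak{D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}

\title{Positive sets and broken line convexity: a short proof}
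\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{CMN}, Cheung, Magee and N\'ajera Ch\'avez prove that a closed subset of the real tropicalization of a cluster variety is positive exactly when it is broken line convex. We give a short proof of their theorem, including the cases of quotients of $\cA$-varieties and fibers of $\cX$-varieties. Every broken line is the image of a straight ray under a piecewise linear map built from shears. One such map straightens both a broken line segment and the corresponding balanced pair of broken lines, and the theorem then reduces to comparing the signs of linear forms.
\end{abstract}

\section{Introduction}

The theta functions of Gross, Hacking, Keel and Kontsevich \cite{GHKK} play the role for cluster varieties that characters play for a torus. If $V$ is a cluster variety with dual $V^\vee$, there is one theta function $\vartheta_p$ on $V^\vee$ for each integral point $p$ of the tropical space $V^\trop(\R)$. The structure constants in
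\[
\vartheta_p\cdot\vartheta_q=\sum_r\alpha(p,q,r)\,\vartheta_r
\]
count pairs of piecewise linear rays called \emph{broken lines}. In toric geometry, the lattice points in the dilations of a convex polytope span a graded ring, whose Proj compactifies the torus. The sets that give graded rings of theta functions in the same way are the following.

\begin{definition}[{\cite[Definition~8.6]{GHKK}, as stated in \cite[Definition~2.11]{CMN}}]
A closed set $S\subset V^\trop(\R)$ is \emph{positive} if $\alpha(p,q,r)\neq0$ implies $r\in(a+b)S$, for all integers $a,b\geq0$ and all integral points $p\in aS$, $q\in bS$ and $r$.
\end{definition}

Cheung, Magee and N\'ajera Ch\'avez found the matching notion of convexity and proved that the two agree.

\begin{definition}[{\cite[Definition~1.1]{CMN}}]
A closed set $S\subset V^\trop(\R)$ is \emph{broken line convex} if it contains each broken line segment whose two endpoints are rational points of $S$.
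\end{definition}

\begin{theorem}[{\cite[Theorem~6.1]{CMN}}]\label{thm:main}
Suppose $V$ is a cluster variety, a quotient of a cluster $\cA$-variety, or a fiber of a cluster $\cX$-variety. For closed subsets of $V^\trop(\R)$, positivity and broken line convexity are equivalent.
\end{theorem}

The purpose of this paper is to give a simpler proof. For a torus, the product $z^{aP}\cdot z^{bQ}$ is computed by a \emph{hook}: two rays issuing from $aP+bQ$ in the directions $P$ and $Q$. The theorem holds because the corner of the hook, divided by $a+b$, lies on the segment $[P,Q]$. We reduce the general case to this picture. Each bend of a broken line is the effect of a shear that fixes the wall. Assembling these shears gives a piecewise linear map
\[
\Phi(x)=g_0x+\sum_i\min\bigl(0,\nu_i(x)\bigr)\,v_i ,
\]
with $g_0$ a linear map and the $\nu_i$ linear forms. A broken line segment is the image under such a map of a straight segment. A pair of broken lines contributing to a structure constant is the image of a hook. What has to be checked is that the segment and the hook meet the same walls in the same order, even after a small translation. This is Lemma~\ref{lem:hook}.

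The proof in \cite[Sections~4 and~5]{CMN}, which is the only earlier proof known to us, proceeds one bend at a time. It constructs the support of the segment by an algorithm, finds its exponents by a recursion that keeps track of divisibility, and computes its parametrization by a further induction. Non-generic broken lines then need two more constructions, to produce approximating sequences and to glue them. Here the support, the exponents and the parametrization are all read off from $\Phi$. Generic and non-generic broken lines are treated together, as are the different kinds of $V$. We take only definitions from \cite{CMN}. From \cite{GHKK} we use the scattering diagram, the positivity of its wall functions and the formula for $\alpha$, all of which the original proof uses as well.

Several of the ingredients have appeared before. The correspondence we obtain is, up to scaling, the one in \cite{CMN}. In \cite[Lemmas~4.8 and~5.3]{CMN}, corresponding bends are found by calculation to be proportional to the normal components of the exponents. We read this as saying that they come from the same shear, and take it as the starting point. The map $\Phi$ is modeled on the tropical mutations of \cite[Theorem~1.24]{GHKK}, which are observed in \cite[Remark~6.2]{CMN} to straighten maximal bends at incoming walls. Its use here resembles the unfolding of a billiard path. The passage between unbounded and bounded paths by radial projection goes back to the comparison of broken lines with jagged paths in \cite{GS} and \cite[Section~4]{GHS}. Rescaling exponents by means of positivity is also used by Fr\'ias-Medina and Magee \cite{FM}, who build a convex geometry on Theorem~\ref{thm:main}. For surfaces, convexity along broken lines was studied earlier by Mandel \cite{Man}.

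\subsection*{Structure of the paper}
Section~\ref{sec:background} recalls the definitions. Section~\ref{sec:straight} introduces $\Phi$ and proves two lemmas about it. Sections~\ref{sec:forward} and~\ref{sec:backward} apply these lemmas in the two directions. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} and closes with an example in type $A_2$.

\section{Background}\label{sec:background}

\subsection{Scattering diagrams and broken lines}

Fix cluster data and a seed, with lattices $N$, $M^\circ$ and map $p^*\colon N\to M^\circ$ as in \cite{GHKK,CMN}. Put $\Lambda=M^\circ\oplus N$ and $E=\Lambda\otimes\R$. We call a point of $E$ \emph{general} if it lies on no affine hyperplane defined over $\Q$. General points are dense, and they are preserved by $\mathrm{GL}(\Lambda_\Q)$.

Let $\scat$ be the scattering diagram of $\cAp$. It is a countable collection of \emph{walls}, which are rational polyhedral cones $\wall\subset E$ of codimension one, each carrying a function $f_\wall$. By \cite[Theorems~1.12 and~1.13]{GHKK} we may take
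\[
f_\wall=(1+z^{u_\wall})^{c_\wall},\qquad c_\wall\in\Z_{>0}.
\]
Here $u_\wall$ lies in the hyperplane spanned by $\wall$, and $u_\wall=(p^*(w),w)$ with $w$ a nonempty sum of unfrozen seed vectors. Summing the coordinates of the $N$-component gives a linear form $\deg\colon\Lambda\to\Z$ with $\deg u_\wall>0$. Only finitely many walls have $\deg u_\wall$ below a given bound. As usual, we take the walls to be invariant under translation by $0\oplus N_\R$. (The initial walls are invariant, and the construction in \cite[Appendix~C]{GHKK} can be carried out modulo this subspace.)

The union of the walls is $\Supp(\scat)$. The union of their boundaries and of their codimension two intersections is $\Sing(\scat)$. For $y\notin\Sing(\scat)$, let $f_y$ be the product of the functions on the walls through $y$.

\begin{definition}
A \emph{generic broken line} is a continuous path $\gamma\colon(-\infty,0]\to E\setminus\Sing(\scat)$ with $\gamma(0)\notin\Supp(\scat)$ and with finitely many linear pieces. The pieces carry, in order, monomials $c_0z^{m_0},\dots,c_sz^{m_s}$, where $c_0=1$, $m_i\in\Lambda$, and $-m_i$ is the velocity. The $i$th bend occurs at a point $y$ of a wall, and $c_iz^{m_i}$ is a term of
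\[
c_{i-1}z^{m_{i-1}}f_y^{\langle n,m_{i-1}\rangle},
\]
where $n\in\Lambda^*$ is the primitive normal to the wall with $\langle n,m_{i-1}\rangle>0$. The \emph{initial} and \emph{final exponents} are $I(\gamma)=m_0$ and $F(\gamma)=m_s$. To account for $\vartheta_0=1$, we allow constant paths, with exponent $0$.
\end{definition}

Only the walls through $y$ with $\deg u_\wall\leq\deg(m_i-m_{i-1})$ can contribute to the $i$th bend. We call them its \emph{bending walls}. The \emph{type} of $\gamma$ consists of its monomials and the bending walls of each bend.

\begin{remark}\label{rem:finite}
Each bend raises the degree of the exponent by at least one. So there are only finitely many types with $I(\gamma)$ fixed and $\deg F(\gamma)$ bounded above.
\end{remark}

\begin{definition}[{\cite[Section~3]{CMN}}]
A \emph{broken line} is a pointwise limit of generic broken lines of a single type.\footnote{These are the generic and the non-generic broken lines of \cite{CMN} taken together. A limit that misses $\Sing(\scat)$ and ends off $\Supp(\scat)$ is again generic: consecutive bends lie on different hyperplanes, so they can merge only in $\Sing(\scat)$.} A \emph{broken line segment} is its restriction to an interval $[t',t'']$ with $t'<t''$, which we may shift to an interval $[0,T]$.
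\end{definition}

\subsection{Multiplication of theta functions}

\begin{theorem}[{\cite[Definition-Lemma~6.2 and Proposition~6.4]{GHKK}}]\label{thm:alpha}
Let $p,q,r\in\Lambda$, and let $x$ be any general point sufficiently close to $r$. Consider the pairs of generic broken lines $(\gamma^{(1)},\gamma^{(2)})$ ending at $x$ with
\[
I(\gamma^{(1)})=p,\qquad I(\gamma^{(2)})=q,\qquad F(\gamma^{(1)})+F(\gamma^{(2)})=r.
\]
The structure constant $\alpha(p,q,r)$ of $\cAp$ is the sum, over these pairs, of the product of the two final coefficients.\footnote{For $p=0$ this agrees with $\vartheta_0=1$. A last bend of $\gamma^{(2)}$, with normal $n$, would force $\langle n,x\rangle<0<\langle n,r\rangle$. Only finitely many $n$ can occur, so this is impossible for $x$ near $r$. The case $q=0$ is the same.}
\end{theorem}

Such a pair is said to be \emph{balanced near $r$}. All coefficients are positive, so $\alpha(p,q,r)\neq0$ exactly when such a pair exists.

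\subsection{The $\cA$ and $\cX$ cases, quotients and fibers}\label{sec:cases}

In every case of Theorem~\ref{thm:main}, the seed identifies $V^\trop(\R)$ with a quotient $U/K$ of rational subspaces $K\subset U\subset E$; see \cite[Construction~7.11]{GHKK} and \cite[Sections~2.2.1--2.2.3]{CMN}. In the table, $H\subset\ker p^*$ is the sublattice that defines the quotient or the fibration.
\[
\begin{array}{l|l|l}
V^\vee & U & K\\ \hline
\cAp & E & 0\\
\cA,\ \cA_{\mathbf t} & E & 0\oplus N_\R\\
\cA/T_{H^\circ},\ \cA_{\mathbf t}/T_{H^\circ} & H^\perp\oplus N_\R & 0\oplus N_\R\\
\cX & \{(p^*(w),w): w\in N_\R\} & 0\\
\cX_\phi & \{(p^*(w),w): w\in N_\R\} & 0\oplus H_\R
\end{array}
\]
We need just two features of this list: every $u_\wall$ lies in $U$, and every wall is invariant under translation by $K$.

Let $\pi\colon U\to U/K$ be the projection. The integral points, rational points and broken lines of $V^\trop(\R)$ are by definition the images of those of $E$ that lie in $U$. As in \cite{CMN}, the projection acts on the exponents of the monomials and leaves their coefficients alone. Thus the structure constants remain positive counts of pairs of broken lines, possibly infinite as in \cite[Theorem~0.3(1)]{GHKK}. They are not weighted by values of characters at $\mathbf t$ or $\phi$. In other words, $\alpha(p,q,r)\neq0$ in $V^\trop(\R)$ means that this holds for some lifts of $p,q,r$ to $U\cap\Lambda$.

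\section{Straightening broken lines}\label{sec:straight}

\subsection{Folds}

We first record a bend in a way that does not refer to the line that is bending.

\begin{definition}
Take finitely many walls whose intersection has codimension one, and let $f$ be the product of their functions. Let $C$ be the relative interior of the intersection, and let $n\in\Lambda^*$ be either of its primitive normals. Let $v\in\Lambda_\Q\setminus\{0\}$ be such that
\begin{equation}\label{eq:crease}
z^{hv}\text{ occurs in }f^h
\end{equation}
for some integer $h>0$. We call $(C,n,v)$ a \emph{crease}. Its \emph{shear} is the map $x\mapsto x+\langle n,x\rangle v$.
\end{definition}

Since $f$ has non-negative coefficients, \eqref{eq:crease} persists when $h$ is replaced by a positive multiple. The vector $v$ is a combination of the $u_\wall$ of the chosen walls, so $v\in U$ and $\langle n,v\rangle=0$. Hence the shear of $(C,-n,v)$ is inverse to that of $(C,n,v)$. The shears of all creases generate a group $G\subset\mathrm{GL}(\Lambda_\Q)$, which preserves $U$ and fixes $K$ pointwise.

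\begin{definition}
A \emph{fold} is a sequence $g_0,\dots,g_s\in G$, with $s\geq 0$, together with creases $(C_i,n_i,v_i)$ whose shears are $g_ig_{i-1}^{-1}$ for $1\leq i\leq s$. We put
\[
\nu_i(x)=\langle n_i,g_{i-1}x\rangle=\langle n_i,g_ix\rangle,
\qquad
\Phi(x)=g_0x+\sum_{i=1}^s\min\bigl(0,\nu_i(x)\bigr)\,v_i .
\]
A path $c$ in $E$ \emph{threads} the fold if each $\nu_i\circ c$ is strictly decreasing, with a zero $t_i$ in the interior of its domain, and
\begin{equation}\label{eq:thread}
t_1<\dots<t_s,\qquad g_i\,c(t_i)\in C_i\quad\text{for all }i.
\end{equation}
\end{definition}

The map $\Phi$ is continuous and preserves $U$. It commutes with dilations and with translations by $K$. From $g_ix=g_{i-1}x+\nu_i(x)v_i$ we get
\begin{equation}\label{eq:pieces}
\Phi(x)=g_jx\qquad\text{if $\nu_i(x)\leq0$ for $i\leq j$ and $\nu_i(x)\geq0$ for $i>j$.}
\end{equation}
So along a threading path, $\Phi$ agrees successively with $g_0,\dots,g_s$.

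Threading is unaffected by dilating the path or changing its speed. A path that threads a fold also threads each consecutive part $g_i,\dots,g_j$ of it. Run backwards, it threads the \emph{reverse} fold $g_s,\dots,g_0$, whose creases are the $(C_i,-n_i,v_i)$. Below, a \emph{ray} $x-tm$ is always parametrized by $t\leq0$.

\begin{lemma}\label{lem:straight}
\leavevmode
\begin{enumerate}
\item[(1)] Let $\gamma$ be a generic broken line with endpoint $x$ and final exponent $m$. There is a fold with $g_s=\id$, depending only on the type of $\gamma$, such that the ray $x-tm$ threads it and $\gamma(t)=\Phi(x-tm)$.
\item[(2)] Fix a fold and $m\in\Lambda_\Q$, and let $k>0$ be a sufficiently divisible integer. For every general $x$ such that the ray $x-tm$ threads the fold, $t\mapsto\Phi(x-tkm)$ is a generic broken line with exponents $kg_0m,\dots,kg_sm$ and endpoint $g_sx$.
\end{enumerate}
\end{lemma}

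\begin{proof}
(1) The bending walls of the $i$th bend give a crease, with $\langle n_i,m_{i-1}\rangle>0$ and
\[
v_i=\frac{m_i-m_{i-1}}{\langle n_i,m_{i-1}\rangle}.
\]
Its shear fixes the bending point and sends $m_{i-1}$ to $m_i$. It therefore carries the affine function of $t$ that describes $\gamma$ before the bend to the one that describes $\gamma$ after it. Starting from $g_s=\id$ and going backwards, we find that the piece with exponent $m_i$ is $g_i(x-tm)$. Since $\nu_i(m)=\langle n_i,m_{i-1}\rangle>0$ and the $i$th bending point lies in $C_i$, the ray threads the fold. Now \eqref{eq:pieces} gives $\gamma(t)=\Phi(x-tm)$.

(2) If some ray $x-tm$ threads the fold, then all $\nu_i(m)>0$. Take $k$ so divisible that every $kg_im$ lies in $\Lambda$ and \eqref{eq:crease} holds for the $i$th crease with $h_i=k\nu_i(m)$. By \eqref{eq:pieces}, the pieces of the path are the $g_i(x-tkm)$. If one of them met a rational subspace $W$ of codimension two, then $x$ would lie in the proper rational subspace $g_i^{-1}W+\R m$. So the path avoids $\Sing(\scat)$. Its endpoint $g_sx$ is general, hence lies on no wall.

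At the $i$th bending point $y\in C_i$ the exponent changes by $h_iv_i$, and $h_i=\langle n_i,kg_{i-1}m\rangle$. The monomial $z^{h_iv_i}$ occurs in $f_y^{h_i}$ by \eqref{eq:crease}, because any further factors of $f_y$ have constant term $1$ and non-negative coefficients. So the bend is allowed.
\end{proof}

\subsection{Lines and hooks}

Fix a fold, and let $P,Q\in E$ satisfy
\begin{equation}\label{eq:signs}
\nu_i(P)>0>\nu_i(Q)\qquad\text{for all }i.
\end{equation}
Then $\Phi(P)=g_0P$ and $\Phi(Q)=g_sQ$. Through each $x\in E$ we have a \emph{line} and a \emph{hook}, both parametrized by $t\in\R$:
\[
\ell_x(t)=x+t(Q-P),\qquad
\eta_x(t)=\begin{cases}x-tP,&t\leq0,\\ x+tQ,&t\geq0.\end{cases}
\]
See Figure~\ref{fig:hook}. Put
\[
Z=\{x\in E:\ \ell_x\text{ threads the fold}\}.
\]
This set is invariant under dilations and under translation by $\R(Q-P)$. Since the walls are $K$-invariant, $Z$ is also $K$-invariant, and it does not change if we add elements of $K$ to $P$ and $Q$.

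\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95]
\draw[gray] (0,0)--(22:4.8) node[right,black]{$\nu_1=0$};
\draw[gray] (0,0)--(33:4.6) node[right,black]{$\nu_2=0$};
\draw[gray] (0,0)--(62:4) node[right,black]{$\nu_3=0$};
\draw[dotted] (3,0)--(0,0)--(0,3);
\draw[very thick,magenta,->] (3.4,-.4)--(-.5,3.5) node[left,black]{$\ell_R$};
\draw[very thick,blue,->] (4.8,1.5)--(1.5,1.5)--(1.5,3.7) node[left,black]{$\eta_R$};
\fill (0,0) circle (1.5pt) node[below left]{$0$};
\fill (3,0) circle (2pt) node[below left]{$P$};
\fill (0,3) circle (2pt) node[below left]{$Q$};
\fill (1.5,1.5) circle (2pt) node[above right]{$R$};
\end{tikzpicture}
\caption{The line and the hook through $R=\frac12(P+Q)$. The map $\Phi$ sends $[P,Q]$ to a broken line segment, and the two arms of the hook to a pair of broken lines.}
\label{fig:hook}
\end{figure}

\begin{lemma}\label{lem:hook}
The set $Z$ is open. Let $R=aP+bQ$ with $a,b>0$. For all $x$ sufficiently close to $R$, the hook $\eta_x$ threads the fold if and only if $x\in Z$.
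\end{lemma}

\begin{proof}
By \eqref{eq:signs}, each $\nu_i$ decreases strictly along both paths. It vanishes at one point $y_i(x)$ of the line and at one point $y_i'(x)$ of the hook, and these points depend continuously on $x$. The conditions \eqref{eq:thread} amount to finitely many inequalities $\mu>0$ at the $i$th crossing point, for each $i$, where the $\mu$ are linear forms independent of the path. Indeed, $g_i^{-1}C_i$ is cut out of $\ker\nu_i$ by such inequalities, and $t_i<t_{i+1}$ says that $\nu_{i+1}>0$ at the $i$th crossing point. Hence $Z$ is open. It remains to show that any given linear form $\mu$ has the same sign at $y_i(x)$ and $y_i'(x)$ when $x$ is near $R$.

The linear combinations of $P$ and $Q$ on which $\nu_i$ vanishes are the multiples of
\[
e=\nu_i(P)\,Q-\nu_i(Q)\,P .
\]
The difference $y_i(x)-y_i'(x)$ is such a combination. So if $\mu(e)=0$, then $\mu$ takes the same value at both points. Suppose $\mu(e)\neq0$. The points $y_i(R)$ and $y_i'(R)$ are such combinations too. Their two coefficients have positive sum, as do those of $e$, so they are positive multiples of $e$. By continuity, $\mu$ has the sign of $\mu(e)$ at both $y_i(x)$ and $y_i'(x)$ for $x$ near $R$.
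\end{proof}

\section{From balanced broken lines to a broken line segment}\label{sec:forward}

\begin{proposition}\label{prop:forward}
Let $p,q,r$ be integral points of $V^\trop(\R)$ with $\alpha(p,q,r)\neq0$, and let $a,b$ be positive integers. Then some broken line segment from $p/a$ to $q/b$ passes through $r/(a+b)$.
\end{proposition}

\begin{proof}
Replace $p,q,r$ by lifts to $U\cap\Lambda$ with $\alpha(p,q,r)\neq0$. By Theorem~\ref{thm:alpha} there are general points $x_l\to r$, each the endpoint of a pair balanced near $r$ with initial exponents $p$ and $q$. The final exponents have degrees at most $\deg(r-q)$ and $\deg(r-p)$. So by Remark~\ref{rem:finite} we may assume that the two types do not depend on $l$. Write the final exponents as $aP$ and $bQ$, so that $r=aP+bQ$.

Lemma~\ref{lem:straight}(1) gives two folds ending in the identity, threaded by the rays $x_l-tP$ and $x_l-tQ$ respectively. Follow the first by the reverse of the second. The result is a fold with
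\[
g_0P=p/a,\qquad g_j=\id,\qquad g_sQ=q/b,
\]
where $j$ is the number of bends of the first broken line. In particular $P,Q\in U$.

For $i\leq j$ we have $\nu_i(P)>0>\nu_i(x_l)$. In the limit, $a\nu_i(P)+b\nu_i(Q)=\nu_i(r)\leq0$, which forces $\nu_i(Q)<0$. For $i>j$ we have $\nu_i(Q)<0<\nu_i(x_l)$, and in the same way $\nu_i(r)\geq0$ and $\nu_i(P)>0$. Thus \eqref{eq:signs} holds, the hooks $\eta_{x_l}$ thread the fold, and $\Phi(r)=r$ by \eqref{eq:pieces}.

By Lemma~\ref{lem:hook}, $x_l\in Z$ for large $l$. So the closure $\overline Z$ contains $r$, and hence also
\[
Q=\frac{r+a(Q-P)}{a+b}.
\]
As $Z$ is open, we can choose general points $y_l\in Z$ tending to $Q$. For large $l$ all $\nu_i(y_l)$ are negative, so the ray $y_l-t(P-Q)$ threads the fold. By Lemma~\ref{lem:straight}(2), for a suitable $k$ the paths $\Phi(y_l-tk(P-Q))$ are generic broken lines with the same exponents. Infinitely many of them have the same type, so their limit
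\[
\gamma(t)=\Phi\bigl(Q-tk(P-Q)\bigr)
\]
is a broken line. It lies in $U$. Its restriction to $[-1/k,0]$ traces $\Phi([P,Q])$, and so runs from $\Phi(P)=p/a$ through $\Phi(r/(a+b))=r/(a+b)$ to $\Phi(Q)=q/b$. Now apply $\pi$.
\end{proof}

\section{From a broken line segment to balanced broken lines}\label{sec:backward}

\begin{proposition}\label{prop:backward}
Let $\sigma\colon[0,T]\to V^\trop(\R)$ be a broken line segment with rational endpoints $p=\sigma(0)$ and $q=\sigma(T)$. Let $a,b$ be positive integers, and put $r=\sigma\bigl(\frac{b}{a+b}T\bigr)$. For all sufficiently divisible $k>0$, the points $kap$, $kbq$ and $k(a+b)r$ are integral and
\[
\alpha\bigl(kap,\;kbq,\;k(a+b)r\bigr)\neq0 .
\]
\end{proposition}

\begin{proof}
Write $\sigma$ as the projection of $\gamma|_{[t',t'']}$, where $\gamma$ lies in $U$ and is a limit of generic broken lines $\gamma_l$ of one type. By Lemma~\ref{lem:straight}(1), $\gamma_l(t)=\Phi(y_l-tm)$ for a single fold, which all the rays $y_l-tm$ thread. The endpoints $y_l$ converge to $y=\gamma(0)$, so $\gamma(t)=\Phi(y-tm)$. Put
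\[
P=y-t'm,\qquad Q=y-t''m.
\]
The decreasing functions $\nu_i(y-tm)$ vanish at times $t_1\leq\dots\leq t_s$. Discard the creases with $t_i\leq t'$ from the front of the fold and those with $t_i\geq t''$ from the back, and renumber. By \eqref{eq:pieces}, this does not change $\Phi$ on $[P,Q]$. Now \eqref{eq:signs} holds and $y_l\in Z$. Hence $y\in\overline Z$, and so $[P,Q]\subset\overline Z$.

The points $P=g_0^{-1}\gamma(t')$ and $Q=g_s^{-1}\gamma(t'')$ lie in $U$ and are rational modulo $K$. Adding elements of $K$ to them affects neither \eqref{eq:signs}, nor the inclusion $[P,Q]\subset\overline Z$, nor the values of $\pi\circ\Phi$ along the segment. So we may assume that $P$ and $Q$ are rational. With $R=aP+bQ\in\overline Z$, we have
\begin{equation}\label{eq:lifts}
\pi(g_0P)=p,\qquad\pi(g_sQ)=q,\qquad\pi(\Phi(R))=(a+b)r.
\end{equation}

Choose general points $x_l\in Z$ tending to $R$. By Lemma~\ref{lem:hook}, the hook $\eta_{x_l}$ threads the fold for large $l$. No $\nu_i$ vanishes at its corner $x_l$. After passing to a subsequence, the number $j$ of crossings before the corner does not depend on $l$. Then $\Phi(R)=g_jR$ by \eqref{eq:pieces}. The ray $x_l-taP$ threads the fold $g_0,\dots,g_j$, and the ray $x_l-tbQ$ threads the reverse fold $g_s,\dots,g_j$.

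Apply Lemma~\ref{lem:straight}(2) to these two folds at the point $kx_l$. We obtain two generic broken lines with initial exponents $kag_0P$ and $kbg_sQ$ and with the same general endpoint $kg_jx_l$. Their final exponents add up to
\[
kag_jP+kbg_jQ=kg_jR,
\]
which is the limit of these endpoints. By Theorem~\ref{thm:alpha}, $\alpha(kag_0P,\,kbg_sQ,\,k\Phi(R))\neq0$. The three arguments lie in $U\cap\Lambda$, and \eqref{eq:lifts} finishes the proof.
\end{proof}

\section{The main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be broken line convex, and suppose that $p\in aS$, $q\in bS$ and $\alpha(p,q,r)\neq0$. If $a=0$, then $p=0$, so $r=q\in bS$. The case $b=0$ is symmetric. Otherwise, Proposition~\ref{prop:forward} places $r/(a+b)$ on a broken line segment joining the rational points $p/a$ and $q/b$ of $S$. Hence $r\in(a+b)S$, and $S$ is positive.

Conversely, let $S$ be positive, and let $\sigma\colon[0,T]\to V^\trop(\R)$ be a broken line segment joining rational points of $S$. Proposition~\ref{prop:backward} and positivity, applied with the integers $ka$ and $kb$, give $\sigma\bigl(\frac{b}{a+b}T\bigr)\in S$ for all positive integers $a,b$. These times are dense in $[0,T]$ and $S$ is closed, so all of $\sigma$ lies in $S$.
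\end{proof}

\begin{example}
We redo \cite[Example~5.5]{CMN}, working in $U/K=\R^2$ for the $\cA$-variety of type $A_2$. The segment runs from $(1,-5)$ to $(2,4)$, with exponents $(1,-3)$, $(1,-2)$, $(-1,-2)$, $(-1,-1)$. It bends on the vertical axis, then on the horizontal axis, and then on the vertical axis again. Normalized so that $g_0=\id$, its fold is
\[
g_1(x,y)=(x,\,x+y),\qquad g_2(x,y)=(2x+y,\,x+y),\qquad g_3(x,y)=(2x+y,\,-x),
\]
with $\nu_1=x$, $\nu_2=-x-y$ and $\nu_3=-2x-y$. The segment is the image of $[P,Q]$, where $P=(1,-5)$ and $Q=g_3^{-1}(2,4)=(-4,10)$.

Take $a=b=1$. At $R=(-3,5)$ the forms $\nu_i$ have the values $-3,-2,1$, so $j=2$. The arms of the hook fold to broken lines with exponents
\[
g_0P=(1,-5),\quad g_1P=(1,-4),\quad g_2P=(-3,-4)
\qquad\text{and}\qquad
g_3Q=(2,4),\quad g_2Q=(2,6).
\]
Both end at $g_2R=(-1,2)$, the sum of their final exponents. This is the pair found in \cite{CMN}.
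\end{example}

\begin{thebibliography}{GHKK18}

\bibitem[CMN22]{CMN}
M.-W. Cheung, T.~Magee and A.~N\'ajera Ch\'avez, \textsl{Compactifications of cluster varieties and convexity}, Int. Math. Res. Not. IMRN (2022), arXiv:1912.13052. Numbering refers to the arXiv version.

\bibitem[FM24]{FM}
J.~B. Fr\'ias-Medina and T.~Magee, \textsl{Fundamentals of broken line convex geometry}, arXiv:2407.02427 (2024).

\bibitem[GHKK18]{GHKK}
M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \textsl{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31}(2), 497--608 (2018).

\bibitem[GHS22]{GHS}
M.~Gross, P.~Hacking and B.~Siebert, \textsl{Theta functions on varieties with effective anti-canonical class}, Mem. Amer. Math. Soc. \textbf{278} (2022), arXiv:1601.07081.

\bibitem[GS16]{GS}
M.~Gross and B.~Siebert, \textsl{Theta functions and mirror symmetry}, Surv. Differ. Geom. \textbf{21}, 95--138 (2016).

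\bibitem[Man16]{Man}
T.~Mandel, \textsl{Tropical theta functions and log Calabi--Yau surfaces}, Selecta Math. (N.S.) \textbf{22}(3), 1289--1335 (2016).

\end{thebibliography}

\end{document}
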